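# Obliquely reflected diffusions in multidimensional cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a diffusion with oblique reflection can leave the tip of a cusp in $\mathbb R^{1+d}$, for every $d\ge1$. When the rescaled cross-sections converge, the outcome is governed by the sign of the axial component of the reflection, averaged over a stationary diffusion in the limiting section. For power cusps we also resolve the case in which this average vanishes. There is an explicit effective dimension $\delta$ such that the process exists, uniquely in law, if and only if $\delta>0$, and hits the tip if and only if $\delta<2$. We decide when it is a semimartingale, and prove pathwise uniqueness from the tip for a class that includes planar power cusps with outward drift. Uniqueness in law can fail in a flattened three-dimensional cusp, even when all reflection vectors point into a common half-space.

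## 1. Introduction

This paper determines when an obliquely reflected diffusion can leave the tip of a cusp, and whether it can do so in only one way. Earlier answers concern the plane, or normal reflection. In higher dimensions there is a continuum of limiting reflection vectors, and the outcome depends on how often the process uses each of them.

We study the *stochastic differential equation with reflection* (SDER)
$$
Z_t=z+\int_0^t\sigma(Z_s)\,dW_s+\int_0^t\beta(Z_s)\,ds+\int_0^t\gamma(Z_s)\,dL_s \tag{1.1}
$$
for $Z=(X,Y)$ in a compact domain $D\subset\mathbb R\times\mathbb R^d$ whose boundary is smooth except at the origin. The model case is
$$
D\cap\{x\le x_0\}=\{(x,x^pu):0\le x\le x_0,\ u\in\overline\Omega\},\qquad p>1, \tag{1.2}
$$
where $\Omega\subset\mathbb R^d$ is a smooth bounded domain. Let $\mathbf n$ be the inward unit normal to $D$. Let $\mathbf t$ be the unit tangent to the curves $u=\text{const}$, pointing away from the tip. The following special case of our results is the simplest to state.

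**Theorem (Brownian motion in a cusp).** *Let $\sigma=I$, $\beta=0$, and $\gamma=\mathbf n+\varphi(u)\mathbf t$ near the tip of (1.2), with $\varphi$ smooth on $\partial\Omega$. A reflected Brownian motion spending no time at the tip exists if and only if*
$$\int_{\partial\Omega}\varphi\,dS\ge0.$$
*It is then unique in law and does not visit the tip at positive times. Started from the tip, it is a semimartingale unless the integral vanishes and $p\ge2$.*

Theorems 2.1 and 2.2 below treat variable coefficients and general reflection fields, for which the tip can also be hit and then left. Theorem 2.3 concerns strong solutions.

### A failure of uniqueness in dimension three

In the plane, Costantini and Kurtz [6] proved uniqueness in law when the limiting reflection vectors and the axis of the cusp point into a common open half-plane. This principle does not extend to all three-dimensional cusps. Suppose that the section is an ellipse with semi-axes $x^p$ and $x^k$, where $k>2p-1$, and that $\gamma=\mathbf n+\mathbf t$. Then (1.1) has uncountably many mutually singular solutions from the tip (Proposition 2.4). Some condition on the shape of the sections is therefore necessary.

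### Literature and motivation

Varadhan and Williams [23] classified reflected Brownian motions in a wedge, and Kwon and Williams [16] did so in smooth cones. Costantini and Kurtz [7] treated variable coefficients near a conical point.

DeBlassie and Toby [8, 9] used conformal maps to solve planar cusps with constant reflection angles. Their results include the case $d=1$ of the theorem above. Reflection perpendicular to the axis of a planar cusp is studied in [4, 5]. Normal reflection in higher-dimensional cusps is studied in [1, 11].

The closest work is [6]. It treats planar cusps with $C^1$ sides under the half-plane condition, and proves weak, but not pathwise, uniqueness from the tip. It is presented as a first step towards higher dimensions, motivated by queueing models [13]. We know of no earlier well-posedness theorem for general oblique reflection in a cusp with $d\ge2$.

Several of our tools have precedents. Menshikov, Mijatović and Wade [18] correct the axial coordinate to cancel the local time in unbounded rotationally symmetric horns. In that setting Mijatović, Sauzedde and Wade [19] average the variance of the corrected coordinate over the stationary cross-section, as we do in (2.4). Our correctors are perturbed test functions in the sense of [20]; see [3] for related thin-domain limits. Deducing uniqueness from a ratio limit and an upcrossing decomposition follows [2, 7, 16, 23].

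We assume more boundary smoothness than [6], and we do not treat domains with edges, such as those in [13].

## 2. Main results

### 2.1. Assumptions

The index $0$ refers to $x$ and the indices $1,\dots,d$ refer to $y$. Put $a=\sigma\sigma^\top$ and
$$
\mathcal Af=\tfrac12\sum_{i,j=0}^da_{ij}\partial_i\partial_jf+\beta\cdot\nabla f,\qquad \partial_\gamma f=\gamma\cdot\nabla f .
$$
Let $\partial_*D=\partial D\setminus\{0\}$, $D_r=D\cap\{0<x\le r\}$ and $S_r=D\cap\{x=r\}$. Write $T_r$ for the hitting time of $S_r$. *Near the tip* means on some $D_r$, and asymptotics as $x\to0$ are uniform over $S_x$.

Fix a bounded connected open set $\Omega\subset\mathbb R^d$ with $C^\infty$ boundary and outward unit normal $N$.

**(D)** $D$ is the closure of a bounded connected open subset of $(0,\infty)\times\mathbb R^d$. It meets $\{x=0\}$ only at the origin, and is a $C^3$ domain near each point of $\partial_*D$. There is a positive $C^2$ function $b$ with $b,b',bb''\to0$ as $x\to0$, with the following property. For each neighbourhood $O$ of $\partial\Omega$ and all small $x$, the set $\{u:(x,b(x)u)\in D\}$ agrees with $\Omega$ outside $O$.

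**(C)** $\sigma$ and $\beta$ are bounded and locally Lipschitz on $D\setminus\{0\}$, and $a$ is uniformly elliptic. Moreover $a(x,b(x)u)-a^0(u)\to0$ for a smooth $a^0$.

**(V)** $\gamma$ is bounded and $C^2$ on $\partial_*D$, with $\gamma\cdot\mathbf n>0$. Moreover $\gamma(x,b(x)u)-\gamma^0(u)\to0$ for a smooth $\gamma^0$ with $\sum_{i\ge1}\gamma^0_iN_i<0$ on $\partial\Omega$.

The limiting cross-sectional diffusion in $\overline\Omega$ has generator and boundary operator
$$
\mathcal L=\tfrac12\sum_{i,j\ge1}a^0_{ij}\partial_i\partial_j,\qquad \mathcal B=\sum_{i\ge1}\gamma_i^0\partial_i .
$$
Let $\mu$ be its invariant law. For $A\subset\partial\Omega$, let $\nu(A)$ be the mean local time it accumulates on $A$ per unit time in stationarity. By Itô's formula,
$$
\int\mathcal Lf\,d\mu+\int\mathcal Bf\,d\nu=0\qquad\text{for }f\in C^2(\overline\Omega). \tag{2.1}
$$
Taking $f=|u|^2$ shows that $\nu(\partial\Omega)>0$. The *mean axial push* is
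$$
v_0=\int_{\partial\Omega}\gamma_0^0\,d\nu. \tag{2.2}
$$

When $v_0=0$, lower-order terms matter. Call a function near the tip *regular* if it equals $F(x^{q_1},\dots,x^{q_l},y/x^p)$ for some $q_i>0$ and some $C^\infty$ function $F$.

**(S)** $D$ satisfies (1.2), $b(x)=x^p$, and $\sigma,\beta,\gamma$ are regular.

This covers smooth coefficients and reflection at prescribed angles. Under (S), freezing $x$ in $a(x,x^pu)$ and $\gamma(x,x^pu)$ defines $\mathcal L_x,\mathcal B_x,\mu_x,\nu_x$, and $v(x)=\int\gamma_0\,d\nu_x$. Let $\chi$ solve
$$
\mathcal L\chi=v_0,\qquad \mathcal B\chi=-\gamma^0_0,\qquad\text{and put }\ \psi=p(\chi-u\cdot\nabla\chi). \tag{2.3}
$$
Define
$$
\Sigma=\int(1,\nabla\chi)\cdot a^0(1,\nabla\chi)\,d\mu,\qquad
\kappa=\int\sum_{i\ge1}a^0_{0i}\partial_i\psi\,d\mu+\int\gamma_0^0\psi\,d\nu, \tag{2.4}
$$
$$
\delta=1+\frac2\Sigma\Big(\kappa+\lim_{x\to0}x^{1-p}v(x)\Big)\in[-\infty,\infty]. \tag{2.5}
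$$
Section 5 shows that $\chi$ and the limit exist.

### 2.2. Well-posedness theorems

We use the submartingale problem of [23]. A *test function* is a $C^2$ function on $D$ that is constant near $0$. A *solution from $z$* is a law on $C(\mathbb R_+,D)$ with $Z_0=z$ such that:

- $Z$ spends zero Lebesgue time at $0$;
- $f(Z_t)-\int_0^t\mathcal Af(Z_s)\,ds$ is a submartingale for every test function $f$ with $\partial_\gamma f\ge0$ on $\partial_*D$.

In a *weak solution of (1.1)*, $L$ is finite, continuous and non-decreasing, and increases only on $\partial_*D$. Every weak solution is a solution, by Itô's formula and the occupation times formula for $X$. This remains true if a finite variation push at the tip is allowed, as in [6].

**Theorem 2.1.** *Assume (D), (C) and (V).*

1. *If $v_0>0$, there is exactly one solution from each $z\in D$. It is a weak solution of (1.1), and it does not visit the tip at positive times.*
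2. *If $v_0<0$, the tip is hit almost surely, and there is no solution from any $z\in D$.*

**Theorem 2.2.** *Assume (D), (C), (V) and (S).*

1. *If $\delta>0$, there is exactly one solution from each $z\in D$. If $\delta\le0$, there is none.*
2. *From $z\neq0$, the tip is hit with probability one if $\delta<2$, and with probability zero if $\delta\ge2$.*
3. *Let $\delta>0$. The solution from the tip is a semimartingale if and only if*
$$
\delta<\infty\ \text{ and }\ p<\min(2,\delta),\qquad\text{or}\qquad\delta=\infty\ \text{ and }\ \int_{0+}\frac{dx}{v(x)}<\infty .
$$
*It is then a weak solution of (1.1). Otherwise $L_t=\infty$ for all $t>0$, almost surely.*

**Theorem 2.3.** *Assume (D), (C), (V), (S) and $v_0>0$, and suppose that $\sigma$ has a limit at the origin. Suppose also that $(\gamma^0_1,\dots,\gamma^0_d)$ is normal to $\partial\Omega$, and that for some $c>0$,*
$$
(u-u')\cdot N(u)\ge c|u-u'|^2\qquad(u\in\partial\Omega,\ u'\in\overline\Omega). \tag{2.6}
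$$
*Then (1.1) has a pathwise unique strong solution from every point, including the tip.*

The last two hypotheses hold automatically when $d=1$.

**Proposition 2.4.** *Let $d=2$, $p>1$ and $k>2p-1$. Let $D$ be smooth away from $0$, with*
$$D\cap\{x\le x_0\}=\{(x,x^pu_1,x^ku_2):0\le x\le x_0,\ u_1^2+u_2^2\le1\}.$$
*Let $\sigma=I$, $\beta=0$, and let $\gamma$ be a smooth oblique field equal to $\mathbf n+\mathbf t$ near the tip. For every $u_*\in[-\frac14,\frac14]$ there is a weak solution of (1.1) from the tip such that $Y^1_t/X_t^p\to u_*$ almost surely as $t\downarrow0$.*

We make no claim for $p<k\le2p-1$.

**Remarks 2.5.**

(a) By (2.1), $\int\gamma_i^0\,d\nu=0$ for $i\ge1$. Hence $v_0>0$ whenever $e\cdot\gamma^0>0$ on $\partial\Omega$ for some vector $e$ with $e_0>0$. For $d=1$ the converse holds, and this is the condition of [6]. For $d\ge2$ the converse fails: take $\Omega$ a ball and $\varphi$ of positive mean but negative at two antipodal points.

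(b) In the theorem of Section 1, $v_0=\int\varphi\,dS/(2|\Omega|)$. If this vanishes, then
$$
\delta=1+p\,\frac{d+E}{1+E}>2,\qquad E=\frac1{|\Omega|}\int_\Omega|\nabla\chi|^2. \tag{2.7}
$$
This is computed in Appendix A.2. That theorem therefore follows from Theorem 2.2.

(c) Every real $\delta$ occurs. For $\sigma=I$ and $\gamma=(cx^{p-1},-N)$ we get $\delta=1+c|\partial\Omega|/|\Omega|$.

### 2.3. A one-dimensional heuristic

At distance $x$ from the tip, the section mixes in time $x^{2p}$. This is much shorter than the time $X$ needs to change by a constant factor. One therefore expects
$$
dX\approx\big(v(X)X^{-p}+\kappa X^{-1}\big)dt+\sqrt\Sigma\,dB,\qquad dL\approx\nu(\partial\Omega)X^{-p}dt .
$$
For finite $\delta$ this is a Bessel process of dimension $\delta$. Started from $0$, such a process has $\int_0^tX_s^{-p}ds<\infty$ exactly when $p<\min(2,\delta)$. In the flattened cusp the process reaches $S_x$ in time of order $x^{k+1}$. For $k>2p-1$ this is too short for it to diffuse across the longer axis. The proofs do not use these approximations.

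### 2.4. Skeleton of the proofs and structure of the paper

*Step 1.* Section 3 reduces hitting, existence and non-existence to the construction of Lyapunov functions.

*Step 2.* Section 4 derives uniqueness in law from a weak Harnack inequality on the sections.

*Step 3.* Section 5 builds the Lyapunov functions by solving boundary value problems in $\Omega$, and proves Theorems 2.1 and 2.2.

*Step 4.* Section 6 proves Theorem 2.3, using coordinates in which the reflection is exactly normal. Section 7 proves Proposition 2.4.

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 3. Lyapunov criteria at the tip

This section does not use the limits in (D), (C) and (V).

We need two facts about bounded smooth domains with Lipschitz, uniformly elliptic coefficients and a $C^2$ oblique field. The SDER has a pathwise unique strong solution [10, Cor. 5.2]. Its law is the only solution of the submartingale problem [14, 21].

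By localisation, (1.1) has a unique strong solution from $z\ne0$ up to $T_0=\lim_{r\downarrow0}T_r$. If $T_0<\infty$, then $Z_t\to0$ as $t\uparrow T_0$, since a fixed slab cannot be crossed infinitely often in finite time. We write $\mathbb P_z$ for the law of this solution absorbed at $0$.

Let $\rho_D\ge0$ be a $C^2$ function on $D\setminus\{0\}$ with $\rho_D=0$ and $\partial_\gamma\rho_D>0$ on $\partial_*D$. Adding $C\vartheta\rho_D$ to a function, for a bump function $\vartheta$, raises its $\partial_\gamma$-derivative by $C\vartheta\,\partial_\gamma\rho_D$. We may therefore cut off or extend functions away from the tip while keeping $\partial_\gamma f\ge0$.

For $\theta>0$ put $R_0=0$ and
$$
J_n=\inf\{t\ge R_{n-1}:X_t\ge\theta\},\qquad R_n=\inf\{t\ge J_n:X_t=0\}.
$$

**Lemma 3.1.** *Consider any solution.*

1. *At a finite stopping time $\tau$, the conditional law of $Z_{\tau+\cdot}$ is a solution from $Z_\tau$. If $Z_\tau\ne0$, this law stopped at the tip is $\mathbb P_{Z_\tau}$.*
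2. *There are a Brownian motion $W$ and an atomless random measure $dL$, carried by $\{t:Z_t\in\partial_*D\}$, such that (1.1) holds in differential form while $Z\ne0$. For every test function $f$,*
$$
df(Z)=\nabla f\cdot\sigma\,dW+\mathcal Af\,dt+\partial_\gamma f\,dL. \tag{3.1}
$$

*Proof.* The conditioning statement is the usual one for martingale problems [22, Ch. 6]. By the cut-off above, a solution stopped on reaching $S_r$ from above solves the stopped submartingale problem of a smooth domain. This identifies its law.

Hence $L$ and the martingale part $M$ of $Z$ are defined on each $[J_n,R_n)$, consistently in $\theta$. The sum over $n$ of the integrals $\int\sigma^{-1}dM$ on these intervals converges in $L^2$ as $\theta\downarrow0$. The limit $W$ is a Brownian motion by Lévy's theorem, because no time is spent at $0$. Summing Itô's formula over the intervals gives (3.1). ∎

We write $L_t=L([0,t])\in[0,\infty]$. Call a $C^2$ function $V$ on $D_r$ *small* if $V>0$ and $V\to0$ at the tip.

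**Lemma 3.2.** *In each part, the stated conditions on $V$ are assumed to hold near the tip.*

(a) *If $V\to\infty$, $\mathcal AV\le0$ and $\partial_\gamma V\le0$, then $\mathbb P_z(T_0<\infty)=0$ for all $z\neq 0$.*

(b) *If $V$ is small, $\mathcal AV\le-1$ and $\partial_\gamma V\le0$, then $\mathbb P_z(T_0<\infty)=1$ for all $z\ne0$.*

(c) *Let $V$ be small, with $\mathcal AV\to\infty$ and $\partial_\gamma V\ge0$. Then there is a solution from every point. For small $r$, we have $\sup_{z\in D_r}\mathbb E_z[T_r\wedge T_0]<\infty$, and every solution satisfies*
$$
\mathbb E\int_0^t\mathbf 1_{D_r}(Z)\,(\mathcal AV\,ds+\partial_\gamma V\,dL)<\infty. \tag{3.2}
$$

(d) *Let $V$ be small, with $|\nabla V|^2\le CV$, $\mathcal AV\le0$ and $\partial_\gamma V\le\Lambda V$. If $\Lambda=0$, there is no solution from the tip. If $\Lambda>0$, every solution from the tip has $L_t=\infty$ for all $t>0$, almost surely.*

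*Proof.* (a) By optional stopping, the process started in $S_{r/2}$ reaches $S_\theta$ before $S_r$ with probability at most $C/\inf_{S_\theta}V$. This tends to $0$ as $\theta\downarrow0$. Only finitely many such attempts occur in finite time.

(b) Optional stopping gives $\mathbb E_z[T_0\wedge T_r]\le V(z)$ and $\mathbb P_z(T_r<T_0)\le V(z)/\inf_{S_r}V$. The latter bound is below $\frac12$ on some $D_{r'}$. By ellipticity and compactness, the process reaches $D_{r'}$ almost surely from any point of $D\setminus D_{r'}$ other than the tip. The strong Markov property concludes.

For (c) and (d), let $F_\theta$ be a convex $C^2$ function that vanishes on $(-\infty,\theta]$, has $F_\theta'=1$ on $[2\theta,\infty)$, and satisfies $F_\theta''\le2/\theta$.

(c) The bound on $T_r\wedge T_0$ follows by optional stopping. Extend $V$ to a positive function on $D\setminus\{0\}$ with $\partial_\gamma V\ge0$, so that $\mathcal AV\ge-C$. Apply (3.1) to $F_\theta(V)$, use $\mathcal AF_\theta(V)\ge F'_\theta(V)\mathcal AV$, and let $\theta\downarrow0$. Fatou's lemma gives (3.2).

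For existence, take points $z_n\to0$ in $D\setminus\{0\}$. Let $Z^n$ start at $z_n$ and jump back to $z_n$ whenever it hits the tip. The jump times form a renewal process.

For large $n$, a displacement of size $2\theta$ requires an exit from a ball of radius $\theta/4$ centred in $\{|z|\ge\theta/2\}$. The probability of such an exit within time $t$ tends to $0$ with $t$, uniformly in the centre. Aldous's criterion gives tightness, and limit points are continuous because the jumps vanish.

A test function has $f(z_n)=f(0)$ for large $n$, so the submartingale property passes to the limit. The jumps of $F_\theta(V(Z^n))$ are non-negative, so the argument for (3.2) gives $\mathbb E\int_0^t\mathcal AV(Z^n_s)\,ds\le\sup V$. Since $\mathcal AV\to\infty$,
$$\lim_{r\downarrow0}\sup_n\mathbb E\int_0^t\mathbf 1\{X^n_s<r\}\,ds=0.$$
Thus every limit point spends no time at $0$, and is a solution from the tip. Concatenating it with $\mathbb P_z$ gives a solution from $z$.

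(d) Let $\tau_n=\inf\{t:\Lambda L_t>n\}$, with $\tau_n=\infty$ if $\Lambda=0$. Put $\tau=t\wedge\tau_n\wedge T_r$. We have
$$
\mathcal AF_\theta(V)\le C\mathbf 1\{\theta\le V\le2\theta\},\qquad \partial_\gamma F_\theta(V)\le\Lambda F_\theta(V)+2\Lambda\theta .
$$
Therefore
$$
\mathbb E\big[e^{-\Lambda L_\tau}F_\theta(V(Z_\tau))\big]\le2\theta n+C\,\mathbb E\int_0^\tau\mathbf 1\{\theta\le V(Z_s)\le2\theta\}\,ds\longrightarrow0
$$
as $\theta\downarrow0$. Hence $Z=0$ on $[0,\tau_n\wedge T_r]$. Since no time is spent at $0$, we get $\tau_n=0$ almost surely for every $n$. Both assertions follow. ∎

## 4. Uniqueness in law

Fix $\lambda>0$. Call a bounded measurable function $w$ on $D_r$ *$\lambda$-harmonic* if
$$
w(z)=\mathbb E_z\big[e^{-\lambda T_{r'}}w(Z_{T_{r'}});\,T_{r'}<T_0\big]\qquad\text{for }z\in D_{r'},\ r'\le r .
$$
Fix $u^*\in\Omega$ and put $z_x=(x,b(x)u^*)$.

**Lemma 4.1.** *Assume (D), (C) and (V). There is $c>0$ such that, for all small $x$ and all non-negative $\lambda$-harmonic $w$ on $D_{2x}$,*
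$$\inf_{S_x}w\ge c\,w(z_x).$$

*Proof.* Let $\rho$ be the signed distance to $\partial\Omega$, positive inside. Choose $\rho_0$ so small that $\rho$ is smooth and $\mathcal B\rho\ge c$ on $\{|\rho|\le\rho_0\}$, and that $\Omega_0=\{\rho\ge\rho_0\}$ is connected and contains $u^*$.

Write $b=b(x)$ and start in $S_x$. Let $\tau$ be the first time that $Y/b\in\Omega_0$ or $|X-x|=Kb$, where $K$ is chosen below. Since $b'\to0$, we have $b(x')/b\to1$ uniformly for $|x'-x|\le(K+1)b$.

For a large fixed $\Lambda$ and small $x$, the function $f=e^{\Lambda\rho(y/b)}$ satisfies $\mathcal Af\ge c/b^2$ and $\partial_\gamma f\ge c/b$ before time $\tau$. Hence $\mathbb E\tau\le Cb^2$ and $\mathbb EL_\tau\le Cb$. By (1.1), $\mathbb E|X_\tau-x|\le C'b$, with $C'$ independent of $K$.

Take $K=4C'$. With probability at least $\frac12$, we have $\tau\le1$ and $Z_\tau\in G:=[x-Kb,x+Kb]\times b\Omega_0$. Thus $\inf_{S_x}w\ge\frac12e^{-\lambda}\inf_Gw$.

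In the interior of $D$, the function $w$ is a classical solution of $\mathcal Aw=\lambda w$, by the interior Schauder estimates. After translation and scaling by $b$, the set $G$ is a fixed connected compact set at distance at least $c$ from the boundary. The rescaled equation has uniformly elliptic, bounded coefficients. The Krylov–Safonov Harnack inequality [12, Cor. 9.25] gives $\inf_Gw\ge c\,w(z_x)$. ∎

**Proposition 4.2.** *Assume (D), (C) and (V). Suppose that for each $\lambda>0$ there are $r$ and $C$ such that $h(z)=\mathbb E_z[e^{-\lambda T_r};T_r<T_0]$ satisfies*
$$
0<\sup_{S_x}h\le C\inf_{S_x}h\qquad(0<x<r). \tag{4.1}
$$
*Then there is at most one solution from each point.*

*Proof.* We first show that $w/h$ has a limit at the tip for every $\lambda$-harmonic $w$. Let $M(x)$ and $m(x)$ be the supremum and infimum of $w/h$ on $S_x$. The functions $M(2x)h-w$ and $w-m(2x)h$ are non-negative and $\lambda$-harmonic on $D_{2x}$. Apply Lemma 4.1 to both, add the results and use (4.1). This gives
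$$
M(x)-m(x)\le(1-c)\big(M(2x)-m(2x)\big).
$$
The intervals $[m(x),M(x)]$ are nested, so the limit exists.

Let $f\ge0$ be bounded and measurable, and vanish near the tip. Then $w_f(z)=\mathbb E_z\int_0^{T_0}e^{-\lambda t}f(Z_t)\,dt$ is $\lambda$-harmonic near the tip. Put $\ell(f)=\lim w_f/h$. For $f_0=\mathbf 1\{x\ge r/2\}$ we have $w_{f_0}\ge h\inf_{S_r}w_{f_0}$ on $D_r$, so $\ell(f_0)>0$.

Consider any solution from the tip. For small $\theta$, Lemma 3.1 gives
$$
\mathbb E\int_0^\infty e^{-\lambda t}f(Z_t)\,dt=\sum_n\mathbb E\big[e^{-\lambda J_n}w_f(Z_{J_n})\big]=(\ell(f)+o(1))\sum_n\mathbb E\big[e^{-\lambda J_n}h(Z_{J_n})\big].
$$
Taking $f=f_0$ shows that the last sum has a finite limit as $\theta\downarrow0$. So the resolvent measures of any two solutions from the tip are proportional on $D\setminus\{0\}$. Both give that set mass $1/\lambda$, so they are equal.

Decomposing at $T_0$ shows that the resolvent from any other point is also determined. Hence the one-dimensional distributions are unique for every starting point. Uniqueness in law follows by conditioning at fixed times [22, Thm 6.2.3]. ∎

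If the hypotheses of both Lemma 3.2(a) and Lemma 3.2(c) can be met, then $c\le h\le1$ by Jensen's inequality. In that case (4.1) holds. Moreover, no solution visits the tip at a positive time, since every solution is away from the tip at arbitrarily small rational times.

## 5. Correctors and the classification

Write $\langle F,G\rangle=\int F\,d\mu+\int G\,d\nu$, and $\langle F,G\rangle_x$ for its frozen version.

**Lemma 5.1.** *For smooth $F$ and $G$, the problem*
$$\mathcal Lf=\langle F,G\rangle-F,\qquad\mathcal Bf=-G,\qquad f(u^*)=0$$
*has a unique smooth solution. If the coefficients and data depend smoothly on finitely many parameters, so do $f$ and $\langle F,G\rangle$.*

*Proof.* Consider the map $(f,c)\mapsto(\mathcal Lf-c,\mathcal Bf,f(u^*))$. By the Schauder theory of the oblique derivative problem [12, §6.7], it is Fredholm of index zero between Hölder spaces of each order. It is injective: (2.1) gives $c=0$, and then Hopf's lemma gives $f=0$. So it is invertible, and its inverse depends smoothly on the coefficients. Identity (2.1) identifies $c$. ∎

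### 5.1. Non-zero mean push

*Proof of Theorem 2.1.* Put $c_*=v_0/(1+\nu(\partial\Omega))$. Lemma 5.1, with $F=0$ and $G=\gamma^0_0-c_*$, gives $f$ with $\mathcal Lf=c_*$ and $\gamma_0^0+\mathcal Bf=c_*$. Extend $f$ smoothly and set
$$g(x,y)=x+b(x)f(y/b(x)).$$
Since $b'\to0$ and $bb''\to0$, we have $b=o(x)$ and
$$
g\sim x,\qquad |\nabla g|\le C,\qquad b\,\mathcal Ag\to c_*,\qquad\partial_\gamma g\to c_* .
$$

Let $v_0>0$. Then $g\mathcal Ag\to\infty$, so Lemma 3.2(a) applies to $1/g$ and Lemma 3.2(c) applies to $g$. Together with Proposition 4.2, this gives existence and uniqueness, and shows that the tip is not visited at positive times. By (3.2), $L_t<\infty$. Equation (1.1) holds on $[s,t]$ for $s>0$, and we let $s\downarrow0$.

Let $v_0<0$. Then Lemma 3.2(b) applies to $g$, and Lemma 3.2(d) applies to $g^2$ with $\Lambda=0$. A solution from any point would hit the tip. By Lemma 3.1 it would then yield a solution from the tip, which is impossible. ∎

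### 5.2. The effective dimension

Assume (S). By Lemma 5.1, $v$ is a smooth function of finitely many positive powers of $x$. Taylor's formula then shows that one of the following holds:

- $v(x)\sim c_vx^m$, with $c_v\ne0$ and $0\le m<p-1$, and then $\delta=\pm\infty$;
- $x^{1-p}v(x)$ converges at a polynomial rate, and then $\delta$ is finite.

The next lemma is proved in Appendix A.1.

**Lemma 5.2.** *There are regular $f_1,f_2,f_3$, with $f_3\ge1$, such that*
$$g=x+x^pf_1,\qquad\Theta=x^{2p}f_2,\qquad\Psi=x^pf_3$$
*satisfy $\partial_\gamma g=\partial_\gamma\Theta=0$ and $\partial_\gamma\Psi=-1$ near the tip. With $Q=\nabla g\cdot a\nabla g$,*
$$
\mathcal Ag=x^{-p}v(x)+x^{-1}K,\qquad\mathcal A\Theta=\tfrac12(\Sigma-Q)+O(x^\varepsilon),\qquad x^p\mathcal A\Psi\to\nu(\partial\Omega).
$$
*Here $\varepsilon>0$, and $K$ is regular with $K\to\kappa$.*

We take $\varepsilon<\min(1,p-1)$ small enough for all the regular functions that occur, and put $e=\varepsilon/2$.

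Suppose that $\delta$ is finite. Then $g\mathcal Ag=\frac12\Sigma(\delta-1)+O(x^\varepsilon)$. For smooth $F$ on $(0,\infty)$ define
$$\mathcal HF=F(g)+F''(g)\Theta.$$
Then $\partial_\gamma\mathcal HF=0$, and
$$
\mathcal A\mathcal HF=F'\mathcal Ag+F''\big(\tfrac12Q+\mathcal A\Theta\big)+F'''\big(\Theta\mathcal Ag+\nabla g\cdot a\nabla\Theta\big)+\tfrac12F''''\Theta Q .
$$
Since $\Theta=O(x^{2p})$ and $\nabla\Theta=O(x^p)$, this gives
$$
\mathcal A\mathcal HF=\frac\Sigma2\Big(F''+\frac{\delta-1}gF'\Big)+O\Big(x^\varepsilon\sum_{j=1}^4g^{j-2}|F^{(j)}|\Big). \tag{5.1}
$$
In particular, $H_s=\mathcal H(x^s)$ satisfies $H_s\sim x^s$, $\nabla H_s=O(x^{s-1})$, and
$$
\mathcal AH_s=x^{s-2}\Big(\tfrac12\Sigma\,s(s+\delta-2)+O(x^\varepsilon)\Big). \tag{5.2}
$$

*Proof of Theorem 2.2, parts 1 and 2.* If $\delta=\pm\infty$, then $g\mathcal Ag\to\pm\infty$. By this, (5.1) and (5.2), the following functions satisfy the hypotheses of Lemma 3.2.

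| Part of Lemma 3.2 | Range | $V$ for finite $\delta$ | $V$ for infinite $\delta$ |
|---|---|---|---|
| (a) | $\delta\ge2$ | $-\mathcal H(\log)-H_e$ | $1/g$ |
| (b) | $\delta<2$ | $H_s$, $0<s<\min(2,2-\delta)$ | $g$ |
| (c) | $\delta>0$ | $H_s$, $\max(0,2-\delta)<s<2$ | $g$ |
| (d), with $\Lambda=0$ | $\delta\le0$ | $H_2-H_{2+e}$ | $g^2$ |

As in the proof of Theorem 2.1, this gives everything except uniqueness for $0<\delta<2$.

In that range put $\alpha=2-\delta$ and $V_\pm=H_\alpha\mp H_{\alpha+e}$. By (5.2), near the tip,
$$(\mathcal A-\lambda)V_+\le0\le(\mathcal A-\lambda)V_-,\qquad V_\pm\sim x^\alpha .$$
Optional stopping at $T_0\wedge T_r$ gives $cx^\alpha\le h\le Cx^\alpha$. So (4.1) holds. ∎

### 5.3. The semimartingale property

*Proof of Theorem 2.2, part 3.* When $\delta=\infty$, the integral condition says that $m<1$.

*Finite local time.* Suppose that the stated condition holds, and define $V$ as follows.

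- If $\delta<\infty$, choose $s$ with $\max(0,2-\delta)<s<2-p$, and put $V=H_s-\Psi$.
- If $\delta=\infty$, put $V=\Lambda g^{1-m}-\Psi$ with $\Lambda$ large. Here $x^p\mathcal Ag^{1-m}\to(1-m)c_v$, because $1+m<p$.

In both cases $V$ is small, $\mathcal AV\ge x^{-p}$ and $\partial_\gamma V=1$ near the tip. By (3.2),
$$L_t<\infty\qquad\text{and}\qquad\int_0^tX_s^{-p}\,ds<\infty .$$

If $\delta\ge2$, the tip is not revisited and (1.1) follows as before. If $\delta<2$, let $\vartheta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set $f_\theta(z)=z\,\vartheta(g/\theta)$ near the tip, and $f_\theta(z)=z$ elsewhere. The gradient of $f_\theta$ is bounded uniformly in $\theta$, and
$$\partial_\gamma f_\theta=\vartheta\gamma,\qquad\mathcal Af_\theta=\vartheta\beta+O(x^{-1})\mathbf 1\{\theta\le g\le2\theta\}.$$
Dominated convergence in (3.1) yields (1.1).

*Infinite local time.* If $Z$ is a semimartingale, its finite variation part is $\beta\,dt+\gamma\,dL$ while $Z\ne0$. Since $|\gamma|\ge c$, this forces $L_t<\infty$. It remains to prove that $L_t=\infty$ when the stated condition fails. There are two cases.

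*Case 1: $\delta<\infty$ and $p\ge2$, or $\delta=\infty$ and $m\ge1$.* Here $\mathcal Ag^2\le Cx^{2-p}$. For $V=g^2(1-\Lambda\Psi)$ we get, near the tip,
$$
\partial_\gamma V=\Lambda g^2\le2\Lambda V,\qquad\mathcal AV\le(C-c\Lambda)x^{2-p}+O(\Lambda x).
$$
Choose $\Lambda$ large and apply Lemma 3.2(d).

*Case 2: $0<\delta\le p<2$.* Keep $\alpha$ and $V_+$ as above. By (5.1),
$$\mathcal A\mathcal H(x^\alpha\log x)=x^{-\delta}\big(\tfrac12\Sigma\alpha+o(1)\big)\le Cx^{-p}.$$
So we can fix $\Lambda$ and $r$ such that, for every $M>0$, the function
$$V_M=\mathcal H(x^\alpha\log x)-\Lambda\Psi+MV_+$$
satisfies $\mathcal AV_M\le0$ and $\partial_\gamma V_M=\Lambda$ on $D_r$. We also arrange that $V_+>0$ on $D_r$.

The function $V_M$ tends to $0$ at the tip and is negative on some $D_{r'}$. On $D_{r'}$, replace it by $-F_\theta(-V_M)-c_\theta$, where $c_\theta\in[\theta,2\theta]$ is chosen so that nothing changes where $V_M\le-2\theta$. For small $\theta$ this gives a test function. It is a concave non-decreasing function of $V_M$ on $D_{r'}$, so it satisfies $\mathcal A\le0$ and $\partial_\gamma\le\Lambda$ on $D_r$.

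Let $\tau_n=\inf\{t:L_t>n\}$ and $\tau=t\wedge\tau_n\wedge T_r$. Apply (3.1) and let $\theta\downarrow0$ to get $\mathbb EV_M(Z_\tau)\le\Lambda n$. Letting $M\to\infty$ gives $\mathbb EV_+(Z_\tau)=0$. As in Lemma 3.2(d), $\tau_n=0$ almost surely for all $n$. ∎

## 6. Pathwise uniqueness from the tip

Throughout this section the hypotheses of Theorem 2.3 hold, and $g$ is as in Lemma 5.2.

**Lemma 6.1.** *The solution from the tip satisfies $X_t^{1+p}/t\to(1+p)v_0$ almost surely as $t\downarrow0$.*

*Proof.* Put $G=g^{1+p}$ and $q=2p/(1+p)\in(1,2)$. Then $\partial_\gamma G=0$, $\mathcal AG\to(1+p)v_0$ and $|\nabla G|^2\le CG^q$. In particular $\mathcal AG^2\le CG$ near the tip.

For the process stopped at $T_r$, we obtain $\mathbb EG(Z_t)\le Ct$, and then $\mathbb EG(Z_t)^2\le Ct^2$. The martingale part of $G(Z)$ therefore has variance at most $Ct^{1+q}$. Since $1+q>2$, Doob's inequality and the Borel–Cantelli lemma along $t=2^{-n}$ show that it is $o(t)$. ∎

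*Proof of Theorem 2.3.* By Theorem 2.1 and the Yamada–Watanabe theorem [15], it suffices to prove pathwise uniqueness from the tip. Put $\eta=x^{p-1}$.

*Straightening the reflection.* For $u=y/x^p$ we have $\partial_\gamma u=x^{-p}\Gamma$, where $\Gamma=(\gamma_1,\dots,\gamma_d)-p\eta\gamma_0u$. The part $\Gamma^{\rm tan}$ of $\Gamma$ tangent to $\partial\Omega$ is regular and tends to $0$.

Let $\rho$ be smooth on $\overline\Omega$, positive in $\Omega$, and equal to the distance to $\partial\Omega$ near $\partial\Omega$. Extend $\Gamma^{\rm tan}/(\Gamma\cdot\nabla\rho)$ from the boundary to a regular function $\Xi$ tending to $0$, and put $w=u-\rho\,\Xi$. For small $x$, we have $w\in\overline\Omega$. On the boundary, $w=u$ and $\partial_\gamma w=-x^{-p}jN(w)$ with $j>0$. Thus, near the tip,
$$
dg=A_0\,dW+\big(g^{-p}v(g)+x^{-1}\tilde K\big)dt,\qquad
dw=x^{-p}A\,dW+x^{-2p}B\,dt-x^{-p}jN\,dL .
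$$
The coefficients $A_0,\tilde K,A,B$ are regular. For $\tilde K$ this follows from Taylor's formula, since $g/x=1+\eta f_1$. Moreover $B\to0$, and $A$ tends to a non-zero constant matrix.

*Comparing two solutions.* Let $Z,Z'$ be weak solutions from the tip, driven by the same Brownian motion. Let $\tau$ be the first positive time at which $X/X'\notin[\frac12,2]$ or $\max(X,X')=r$. By Lemma 6.1, $\tau>0$ almost surely. On $(0,\tau)$ write $x=X$ and
$$
\xi=g(Z)-g(Z'),\qquad\zeta=w(Z)-w(Z'),\qquad\Delta=|\xi|/x+x^\varepsilon|\zeta| .
$$

The map $(\log x,u)\mapsto(\log g,w)$ differs from the identity by $O(x^\varepsilon)$ in $C^1$, and $\Omega$ is convex by (2.6). Hence
$$|\log X-\log X'|\le C\Delta,\qquad|u(Z)-u(Z')|\le C(|\xi|/x+|\zeta|).$$
For regular $F$, the values of $x^sF$ at $Z$ and $Z'$ therefore differ by $O(x^s(|\xi|/x+|\zeta|))$. If $F$ has a constant limit, they differ by $O(x^s\Delta)$.

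The derivative of $g^{-p}v(g)$ in $g$ is at most $-cg^{-p-1}$. So $\xi^2$, which has no local time term, has drift at most
$$
-c\,x^{-p-1}\xi^2+C\big(\xi^2/x^2+|\zeta|^2\big). \tag{6.1}
$$

To control $\zeta$ we use a weight in the manner of Lions and Sznitman [17]. Put
$$\omega=1-\theta\big(|w(Z)|^2+|w(Z')|^2\big),\qquad\Pi=g(Z)^{2p}|\zeta|^2\omega .$$
By (2.6), the coefficient of $x^{-p}j\,dL$ in $d(|\zeta|^2\omega)$ is at most $(-2c\,\omega+C\theta)|\zeta|^2$. The same holds for the local time of $Z'$. Fix $\theta$ so small that $\omega\ge\frac12$ and these terms are non-positive.

The remaining coefficients obey the following bounds.

- For $|\zeta|^2$, the drift is $O(x^{-2p}(|\zeta|\Delta+\Delta^2))$ and the diffusion coefficient is $O(x^{-p}|\zeta|\Delta)$.
- For $\omega$, the drift is at most $-cx^{-2p}$ and the diffusion coefficient is $O(x^{-p})$.
- For $g^{2p}$, the drift is $O(\eta)$ and the diffusion coefficient is $O(x^p\eta)$.

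For small $r$, the drift of $\Pi$ is therefore at most
$$
-c|\zeta|^2+C\big(|\zeta|\Delta+\Delta^2+\eta|\zeta|^2\big)\le-\tfrac c2|\zeta|^2+C'\xi^2/x^2 . \tag{6.2}
$$

Put $\Phi=\xi^2+\Lambda\Pi$. Choose $\Lambda$ so large that (6.2) absorbs the $|\zeta|^2$ term of (6.1). Then choose $r$ so small that $x^{-p-1}\xi^2$ absorbs all the $\xi^2/x^2$ terms, which is possible because $p>1$. Now $\Phi$ is a bounded non-negative supermartingale on $(0,\tau]$. For $0<s<t$,
$$\mathbb E[\Phi_{t\wedge\tau};\tau>s]\le\mathbb E[\Phi_s;\tau>s]\longrightarrow0\qquad\text{as }s\downarrow0 .$$
So $Z=Z'$ on $[0,\tau]$. After time $\tau$ the tip is not visited, and pathwise uniqueness away from the tip applies. ∎

## 7. Non-uniqueness in a flattened cusp

*Proof of Proposition 2.4.* We have $\mathbf n_0\ge0$ and $\mathbf t\to(1,0,0)$. The function $g=x+y_2^2/(8x^k)$ satisfies $\partial_xg\to1$ and $|\partial_{y_2}g|\le\frac14$. Near the tip,
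$$g\sim x,\qquad\mathcal Ag\sim\tfrac18x^{-k},\qquad\partial_\gamma g\ge\tfrac12 .$$
So Lemma 3.2(a) applies to $1/g$ and Lemma 3.2(c) applies to $g$. As in Section 5.1, every solution from the tip is a weak solution of (1.1) and never returns to the tip.

Put $s=k-2p+1>0$. Then $\mathcal Ag^s\ge cx^{-2p}$ and $\partial_\gamma g^s\ge cx^{k-2p}$. For small $r$ and $z\in D_r$ this gives
$$
\mathbb E_z\int_0^{T_r}\big(X^{-2p}\,dt+X^{k-2p}\,dL\big)\le Cr^s . \tag{7.1}
$$

The function $u_1=y_1/x^p$ satisfies $|\nabla u_1|\le Cx^{-p}$, $|\mathcal Au_1|\le Cx^{-2}$ and $\mathbf t\cdot\nabla u_1=0$. The normal $\mathbf n$ is parallel to
$$\big((pu_1^2+ku_2^2)/x,\ -u_1/x^p,\ -u_2/x^k\big).$$
Where $|u_1|\le\frac12$, this vector has length at least $cx^{-k}$, and its inner product with $\nabla u_1$ is $O(x^{-2p})$. So $|\partial_\gamma u_1|\le Cx^{k-2p}$ there.

Start from $z_n=(x_n,u_*x_n^p,0)$, where $x_n\downarrow0$. Apply Itô's formula to $u_1(Z)$ until it first moves by $\frac14$. Doob's inequality and (7.1) give, for $0<\theta<\frac14$ and $x_n<r$,
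$$
\mathbb P_{z_n}\Big(\exists t:\ X_t>0,\ \max_{[0,t]}X<r,\ |u_1(Z_t)-u_*|>\theta\Big)\le Cr^{s/2}/\theta .
$$

By the proof of Lemma 3.2(c), a subsequence of $\mathbb P_{z_n}$ converges to a solution from the tip. The event above is open in path space, so the bound holds for the limit. Letting $r\downarrow0$ and then $\theta\downarrow0$ shows that $u_1(Z_t)\to u_*$ almost surely as $t\downarrow0$. ∎

## Appendix A. Deterministic computations

### A.1. Proof of Lemma 5.2

Use the coordinates $(x,u)$, and put $\eta=x^{p-1}$ and $\mathcal D_s=s+x\partial_x-p\,u\cdot\nabla_u$. Regular functions form an algebra that is preserved by $x\partial_x$ and $\nabla_u$. For regular $f$, the chain rule gives
$$
\partial_\gamma(x^sf)=x^{s-p}\big(\mathcal B_xf+\eta\gamma_0\mathcal D_sf\big), \tag{A.1}
$$
$$
\mathcal A(x^sf)=x^{s-2p}\Big(\mathcal L_xf+\eta\sum_{i\ge1}a_{0i}\partial_{u_i}\mathcal D_sf+\eta R\Big), \tag{A.2}
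$$
where $R$ is regular and tends to $0$.

Given $s$ and regular $F,G$, Lemma 5.1 provides a regular $f$ with $\mathcal L_xf=\langle F,G\rangle_x-F$ and $\mathcal B_xf=-G$. We may add any constant to $f$. With $\rho$ as in Section 6, the boundary function $\mathcal B_x\rho-p\eta\gamma_0\,u\cdot\nabla\rho$ is regular and bounded away from $0$. Let $f_*$ be a regular extension of the quotient of $\gamma_0\mathcal D_sf$ by this function, and set
$$P=x^s(f-\eta\rho f_*).$$
By (A.1) and (A.2),
$$
\partial_\gamma P=-x^{s-p}G,\qquad\mathcal AP=x^{s-2p}\big(\langle F,G\rangle_x-F+\eta R\big), \tag{A.3}
$$
for another regular function $R$. We apply this construction four times.

1. Take $s=p$, $F=0$ and $G=\gamma_0$, with $f\to\chi$. This gives $P_1$ with $\partial_\gamma(x+P_1)=0$ and $\mathcal AP_1=x^{-p}v(x)+x^{-1}R_1$. Since $\mathcal D_pf\to\psi$, at $x=0$ we have
$$R_1=\sum_{i\ge1}a^0_{0i}\partial_i\psi-\mathcal L(\rho f_*),\qquad\mathcal B(\rho f_*)=\gamma^0_0\psi .$$
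By (2.1), $\langle R_1,0\rangle_x\to\kappa$.

2. Take $s=2p-1$, $F=R_1$ and $G=0$, giving $P_2$. Then $g=x+P_1+P_2$ has the stated properties. Also $\nabla g$ is regular and tends to $(1,\nabla\chi)$, so $\langle Q,0\rangle_x\to\Sigma$.

3. Take $s=2p$, $F=Q/2$ and $G=0$. This gives $\Theta$.

4. Take $s=p$, $F=0$ and $G=1$, and add a large constant to $f$. This gives $\Psi$. ∎

### A.2. Proof of (2.7)

With $b'=p\eta$, the field $\mathbf n+\varphi\mathbf t$ is regular and equals
$$\big(\varphi+b'\,u\cdot N,\ -N+\varphi b'u\big)+O(\eta^2).$$
Hence $\mu$ is uniform on $\Omega$, $\nu=dS/(2|\Omega|)$, and $v_0=\int\varphi\,d\nu$.

Suppose that $v_0=0$. Then $\chi$ is harmonic with $\partial_N\chi=\varphi$, and $\Sigma=1+E$. The frozen version of (2.1) gives $\int\mathcal B_x\chi\,d\nu_x=0$. Therefore
$$
v(x)=\int(\gamma_0+\mathcal B_x\chi)\,d\nu_x=b'\int\big(u\cdot N+\varphi\,u\cdot\nabla\chi\big)\,d\nu_x+O(\eta^2).
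$$
Also $\kappa=p\int\varphi(\chi-u\cdot\nabla\chi)\,d\nu$. Adding these and using the divergence theorem,
$$
\kappa+\lim_{x\to0}x^{1-p}v(x)=\frac p{2|\Omega|}\int_{\partial\Omega}\big(u\cdot N+\chi\,\partial_N\chi\big)\,dS=\frac p2(d+E).
$$
Substituting into (2.5) gives (2.7). ∎
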